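\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the critical ideals of almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all graphs with $n$ vertices have $n-(\sqrt2+o(1))\sqrt n$ trivial critical ideals, over the integers and simultaneously over every nonzero commutative ring. Equivalently, over every algebraically closed field, the largest nullity that can be reached by changing the diagonal of the adjacency matrix is asymptotically the one predicted by counting parameters. We also estimate the heights of the critical ideals and obtain an asymptotically sharp bound for the number of generators of the associated critical groups.
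\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple graph with vertex set $[n]$ and adjacency matrix $A$. Its \emph{generalized Laplacian matrix} is
\[
L(G,X)=\diag(x_1,\ldots,x_n)-A .
\]
Given a commutative ring $\cP$ with identity, the $i$-th \emph{critical ideal} $I_i(G,X)\subseteq\cP[X]$ is generated by the $i$-minors of $L(G,X)$. Corrales and Valencia~\cite{CV} introduced these ideals together with the invariant
\[
\gamma_\cP(G)=\max\{i\mid I_i(G,X)=\langle1\rangle\},
\]
now called the \emph{algebraic co-rank}. It controls all the evaluations of $L(G,X)$ at once. For instance, the cokernel of $L(G,d)$ is generated by $n-\gamma_\Z(G)$ elements for every $d\in\Z^n$. These cokernels include the critical groups of all the connected multigraphs obtained by adding a vertex to $G$.

One of the questions discussed in~\cite{CV} is how many generators the critical group of a typical graph needs. For the ordinary Laplacian this is now understood through the work of Wood~\cite{Wo} and of Nguyen and Wood~\cite{NW}. Much less is known when the diagonal is free. The invariant $\gamma$ has been computed for special families such as trees~\cite{CVt}, and the graphs with $\gamma_\Z\le2$ have been classified~\cite{AV}. The upper bounds of~\cite{CV} in terms of the stability and clique numbers exceed $n$ for almost all graphs. The zero forcing lower bound of Alfaro and Lin~\cite{AL} is typically of order $\log n$, by~\cite{KaKaSu}. Friedland and Loewy~\cite{FL} showed that the minimum rank over the $2^n$ diagonals with entries in $\F_2$ is $(1-o(1))n$ on average.

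Our purpose is to find the typical value of $\gamma$.

\begin{Theorem}\label{main}
Let $\varepsilon>0$. Almost all graphs $G$ with $n$ vertices satisfy
\[
n-(\sqrt2+\varepsilon)\sqrt n\le\gamma_\cP(G)\le n-(\sqrt2-\varepsilon)\sqrt n
\]
for every nonzero commutative ring $\cP$.
\end{Theorem}

The constant has a simple meaning. Nullity $k$ imposes $\binom{k+1}2$ conditions on a symmetric matrix, and there are $n$ free entries. In factor analysis this count is called the Ledermann bound, and Shapiro~\cite{Sh} proved that it is valid outside a set of real matrices of measure zero. That statement gives no information on $0/1$ matrices, because the exceptional variety has very large degree. The method of zero patterns~\cite{RBG,Ne}, applied directly, pays for this degree and gives only $n-\gamma_\Z(G)=O(\sqrt{n\log n})$. To remove the loss we must treat diagonals in arbitrary extensions of $\F_p$, for primes $p$ that depend on the graph and may be far larger than the number of graphs.

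In Section~\ref{kernels} we study the kernels of the matrices $L(G,x)$. This gives the heights of the critical ideals and the upper bound of Theorem~\ref{main}. In Section~\ref{arith} we prove that these kernels have no unexpected additive structure. In Section~\ref{trivial} we prove an inequality of Littlewood--Offord type for varieties of large degree, and deduce that $o(\sqrt n)$ further vertices destroy all the remaining zeros.

\section{Preliminaries}\label{prelim}
Throughout, $n$ is large, $\ell=\log n$, and $\K$ is an algebraically closed field. A property holds for \emph{almost all} graphs if its probability tends to one when $G$ is uniform among the graphs on $[n]$. We write $U_i$ for the $i$-th row of a matrix $U$, and $U[I;J]$ for a submatrix. For $x\in\K^n$, let
\[
N(G,x)=\ker L(G,x),\qquad \nu(G,x)=\dim N(G,x),\qquad \nu_\K(G)=\max_x\nu(G,x).
\]
The number $\nu_\K(G)$ depends only on $G$ and the characteristic. An ideal is proper exactly when some homomorphism to a field kills it. Hence
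\begin{equation}\label{gammanu}
n-\gamma_\cP(G)=\max\{\nu_\K(G)\mid\text{there is a homomorphism }\cP\to\K\}.
\end{equation}

Suppose that $\nu(G,x)=j$. By symmetry there is a \emph{pivot set} $S$ of size $n-j$ such that $M=L(G,x)[S;S]$ is invertible. Let $t_1<\cdots<t_j$ be the other vertices and $V_l=S\cup\{t_1,\ldots,t_l\}$. Let $u^l$ be the vector equal to $M^{-1}A[S;t_l]$ on $S$, to $1$ at $t_l$, and to $0$ elsewhere. These vectors form a basis of $N(G,x)$. The space $N_l=\langle u^1,\ldots,u^l\rangle$ is supported on $V_l$ and is determined by $x$ and $G[V_l]$. Moreover,
\begin{equation}\label{orth}
\text{the row $t_{l'}$ of $A$ is orthogonal to $N_l$ for all $l'>l$.}
\end{equation}
Near $x$, the locus $\{\nu\ge j\}$ is the zero set of the Schur complement of the block $[S;S]$. The differential of this Schur complement is $d\mapsto U^T\diag(d)U$, where $U=(u^1,\ldots,u^j)$. So the dimension of the locus at $x$ is at most that of
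\[
\cD(G,x)=\{d\in\K^n\mid u^T\diag(d)u'=0\text{ for all }u,u'\in N(G,x)\}.
\]

We will also use Odlyzko's bound: if a random vector has independent coordinates, none of which takes any value with probability greater than $\pi$, then it lies in a given affine subspace of codimension $r$ with probability at most $\pi^r$.

\subsection{Degrees and Hilbert functions}
The degree of a closed subset of $\K^m$ is the sum of the degrees of its components. Let $X$ be irreducible, and let $Y$ run over the components of a subset of $X$ defined by equations of degree at most $\Delta$. B\'ezout's inequality, applied to one equation at a time, gives
\begin{equation}\label{bezout}
\sum_Y\Delta^{\dim Y}\deg Y\le\Delta^{\dim X}\deg X .
\end{equation}
For $B\subseteq\K^m$, let $H_B(D)$ be the dimension of the space of functions on $B$ given by polynomials of degree at most $D$. If $X$ is irreducible of dimension $e$, and $1\le D\le D'$, then
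\begin{equation}\label{hilbert}
\binom{D+e}e\le H_X(D)\le(D+1)^e\deg X,\qquad H_B(D')\le(D'/D)^mH_B(D).
\end{equation}
The first inequality follows by choosing $e$ algebraically independent coordinates, and the second follows from Chardin's bound~\cite{Ch}. The third follows from $(D+1)H_B(D+1)\le(D+m+1)H_B(D)$, which is obtained by summing the exponents of the standard monomials of degree $D+1$ of the homogenized ideal.

The next interpolation lemma is of the kind studied in~\cite{CP}.

\begin{Lemma}\label{separate}
Let $\xi$ be an isolated point of a set $Z\subseteq\K^m$ defined by equations of degree at most $\Delta$. Then some polynomial of degree at most $m\Delta$ vanishes on $Z\setminus\{\xi\}$ and not at $\xi$.
\end{Lemma}
\begin{proof}
Take $m$ general linear combinations $f_i$ of the equations, so that $\mathcal O=\K[w]_\xi/\langle f_1,\ldots,f_m\rangle$ has finite dimension. Write $f_i(z)-f_i(w)=\sum_jg_{ij}(z,w)(z_j-w_j)$ with $\deg g_{ij}<\Delta$, and put $b=\det(g_{ij})$. By Wiebe's theorem on transition determinants~\cite[Section 2.3]{BH}, $b(\xi,w)$ generates the socle of $\mathcal O$. Choose a linear form $\lambda$ on $\mathcal O$ with $\lambda(b(\xi,w))=1$. If $z\in Z\setminus\{\xi\}$, Cramer's rule gives $(z_j-w_j)b(z,w)=0$ in $\mathcal O$ for all $j$, and some $z_j-w_j$ is a unit. Thus $z\mapsto\lambda(b(z,w))$ is the required polynomial.
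\end{proof}

\subsection{Zero patterns}
We need an adaptive version of the bounds of R\'onyai, Babai and Ganapathy~\cite{RBG} and Nelson~\cite{Ne}. The proof is Nelson's.

\begin{Lemma}\label{patterns}
Let $Q\ge2$. Suppose that a procedure asks at most $Q$ questions ``is $f(\theta)=0$?'' about a point $\theta\in\K^m$. Each $f$ is determined by the previous answers, and is an integer polynomial of degree at most $Q$ whose coefficients have absolute sum at most $2^Q$. Then, as $\K$ and $\theta$ vary, at most $Q^{O(m+1)}$ sequences of answers occur.
\end{Lemma}
\begin{proof}
For each sequence $\omega$ that occurs, choose a point $\theta_\omega$ that produces it, and let $g_\omega$ be the product of the polynomials with answer ``no''. Order the sequences lexicographically, with ``yes'' first. Then $g_\omega(\theta_\omega)\ne0$, while $g_{\omega'}(\theta_\omega)=0$ for $\omega'>\omega$. Therefore the $g_\omega$ have distinct subset sums. If there are $r$ sequences, we get $2^r\le(3r2^{Q^2})^{(Q^2+1)^m}$, and the result follows.
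\end{proof}

Consider a family of graphs on a fixed set of $n'\le n$ vertices. Suppose that one decoder recovers each of them from a binary word of length $\binom{n'}2-b$ and from questions as above, with $Q=n^{O(1)}$, about $m\le n^{O(1)}$ field elements, which we call \emph{parameters}. The numbers $b$ and $m$ may depend on the graph. We call $b-m\ell^2$ the \emph{gain}; that is, each parameter is charged $\ell^2$ bits. By Lemma~\ref{patterns},
\begin{equation}\label{gain}
\text{if the gain is always at least $2n\ell$, the family has probability at most $e^{-n\ell}$.}
\end{equation}
The decoder can do linear algebra by asking about minors. In particular, if it knows a linear system of rank $r$ satisfied by some unread entries of $A$, then $r$ of these entries can be omitted from the word. All the systems below come from a bounded number of nested applications of Cramer's rule, so the condition $Q=n^{O(1)}$ holds whenever we use~\eqref{gain}.

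\section{The kernels of the generalized Laplacian matrix}\label{kernels}
In this section we establish properties of $N(G,x)$ that hold for all fields and all $x$ simultaneously. We start by showing that the rows of a random graph cannot satisfy a heavily overdetermined linear system. Afterwards we estimate the spaces $\cD(G,x)$ and use them to construct zeros of the critical ideals.

\begin{Lemma}\label{linear}
Let $A$ be the adjacency matrix of a uniform graph on $n'\le n$ vertices, and let $D\le n$ and $m\le n^3$. For each vertex $i$ fix at most $n^2$ homogeneous linear equations on $\K^D\times\K^D$, whose nonzero coefficients are signed monomials of degree at most two in $\theta\in\K^m$. Let $M_i(\theta)$ be their solution space. With probability at least $1-e^{-n\ell}$ the following holds for all $\K$ and $\theta$. If $U\in\K^{n'\times D}$ has rank $D$ and $(U_i,(AU)_i)\in M_i(\theta)$ for all $i$, then
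\[
\sum_i\big(D-\dim M_i(\theta)\big)\le(m+n+D^2)\ell^5 .
\]
\end{Lemma}
\begin{proof}
We describe each counterexample with a large gain. Supply $\theta$, and spend $O(n\ell)$ bits to reorder the vertices so that the last $D$ rows of $U$ are independent. Write $(\lambda_i,\mu_i)_i$ for a variable point of $\bigoplus_iM_i(\theta)$, and let $\omega=(U_i,(AU)_i)_i$.

The decoder reads the rows $i=1,\ldots,n'-D$ of $A$ in order. At row $i$, only the entries $A_{ij}$ with $j>i$ are new. It keeps an affine space $\cA\ni\omega$, initially $\bigoplus_iM_i(\theta)$, and a space $W^0\subseteq\K^D$ of columns, initially zero, such that the map $\pi_w=(\lambda_jw)_{j>i}$ is constant on $\cA$ for all $w\in W^0$. Put $b=\lceil2D\ell^2\rceil$.

Before row $i$ we repeat the following operation while some $w\notin W^0$ has $\dim\pi_w(\cA)<b$. We supply $w$ and fewer than $b$ of the values $U_jw$, with their indices, chosen so that the equations $\lambda_jw=U_jw$ make $\pi_w$ constant. We impose these equations on $\cA$ and add $w$ to $W^0$. This happens at most $D$ times in the whole process, at a total cost of $O(D^2\ell^4)$.

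The functions $E_w=\mu_iw-\sum_jA_{ij}\lambda_jw$ vanish at $\omega$. Let $W_i$ be the space of the $w$ for which $E_w$ vanishes on all of $\cA$. One bit tells the decoder which of two cases occurs.

If $W_i\subseteq W^0$, then $W_i$ consists of the $w\in W^0$ for which $\mu_iw-\sum_{j<i}A_{ij}\lambda_jw$ is constant on $\cA$. So the decoder can compute $W_i$, and also $\sum_{j>i}A_{ij}U_jw$ for $w\in W_i$. This is a known system of rank $\dim W_i$ for the new entries.

Otherwise we supply some $w\in W_i\setminus W^0$. The vanishing of $E_w$ on $\cA$ is a system of rank at least $\dim\pi_w(\cA)\ge b$ for the new entries. We gain at least $b-D\ell^2\ge\dim W_i$.

After the row has been read, we impose all the equations $E_w=0$ on $\cA$. This lowers its dimension by $D-\dim W_i$. Since $\cA$ is never empty,
\[
\sum_{i\le n'-D}\dim W_i\ge\sum_i\big(D-\dim M_i(\theta)\big)-D^2 .
\]
The remaining entries are read literally. The total gain is at least $(m+n+D^2)\ell^5-O(m\ell^2+D^2\ell^4+n\ell)$, and~\eqref{gain} applies.
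\end{proof}

\begin{Corollary}\label{support}
Almost all graphs $G$ have the following property. Let $I,Z\subseteq V\subseteq[n]$ and $x\in\K^V$. Suppose that there is a space of dimension $D\ge1$ of vectors $u\in\K^V$ that vanish on $Z$ and for which $L(G[V],x)u$ vanishes outside $I$. Then $|Z|\le2|I|+(2n/D+D)\ell^5$.
\end{Corollary}
\begin{proof}
In Lemma~\ref{linear} let $M_i$ be the whole space for $i\in I$, zero for $i\in Z\setminus I$, and $\{(\lambda,x_i\lambda)\}$ otherwise. We get $D(|Z\setminus I|-|I|)\le(2n+D^2)\ell^5$. There are at most $n8^n$ choices of $D,I,Z,V$.
\end{proof}

From now on, let $R=n^{0.545}$ and $\tau_0=\lceil n^{0.01}\rceil$.

\begin{Corollary}\label{independent}
Almost all graphs $G$ have the following property. Let $t\le\tau_0$, and let $x^1,\ldots,x^t\in\K^n$ differ pairwise in at least $R$ coordinates. If $W_j\subseteq N(G,x^j)$ are subspaces of dimension at most $2\sqrt n$, then
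\[
\dim(W_1+\cdots+W_t)\ge\sum_j\dim W_j-n^{0.499}.
\]
\end{Corollary}
\begin{proof}
Let the $D$ columns of $U$ be a basis of $\sum W_j$, and let the columns of $UB_j$ be a basis of $W_j$. Take the entries of the $x^j$ and the $B_j$ as parameters, and put
\[
M_i=\{(\lambda,\mu)\mid\mu B_j=x_i^j\lambda B_j\text{ for all }j\}.
\]
Here $\mu$ is determined by $\lambda$. So $M_i$ is the graph of a linear map defined on a subspace of $\K^D$, say of codimension $e_i$. Lemma~\ref{linear}, with a union bound over the dimensions, gives $\sum e_i=O(t^2n\ell^5)$.

Thus for $j\ne j'$ there is a vertex $i$ with $x_i^j\ne x_i^{j'}$ and $e_i\le e$, where $e=O(t^2n\ell^5/R)$. The partial linear map $\lambda\mapsto(\mu-x_i^{j'}\lambda)/(x_i^j-x_i^{j'})$ multiplies each $\lambda B_{j''}$ by a scalar, which is $1$ for $j''=j$ and $0$ for $j''=j'$. Composing these maps over $j'\ne j$, we see that the image of $\lambda\mapsto(\lambda B_1,\ldots,\lambda B_t)$ contains a subspace of codimension at most $te$ of each summand. Hence $D\ge\sum\dim W_j-t^2e$, and $t^2e=O(n^{0.495}\ell^5)$.
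\end{proof}

\subsection{The tangent spaces}
The next result says that the equations for nullity $j$ are nearly independent, until only about $\sqrt n$ dimensions remain.

\begin{Proposition}\label{tangent}
Almost all graphs $G$ have the following property. Let $V\subseteq[n]$, $x\in\K^V$, $j=\nu(G[V],x)$ and $\cD=\cD(G[V],x)$. If $\dim\cD>\sqrt n\,\ell^7$, then $j\le2\sqrt n$ and
\[
\dim\cD\le|V|-j^2/2+5n/\ell .
\]
\end{Proposition}
\begin{proof}
Use the notation of Section~\ref{prelim} for $G[V]$, and assume the conclusion of Corollary~\ref{support}. Define $\cD_l$ as $\cD$, with $N_l$ in place of the whole kernel. For $0\le l<j_0=\min(j,\lfloor2\sqrt n\rfloor)$, let
\[
W_l=\{u\in N_l\mid u^T\diag(d)u^{l+1}=0\text{ for all }d\in\cD_l\}.
\]
Then $\dim\cD_{l+1}\le\dim\cD_l-l+\dim W_l$. Call $l$ \emph{bad} if $\dim W_l\ge\sqrt n/\ell$.

If $l$ is bad, a general $u\in W_l$ has at most $3\sqrt n\,\ell^6$ zero coordinates, by Corollary~\ref{support}. The column $a=A[S;t_{l+1}]$ satisfies
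\[
(d_iu_i)_{i\in S}\,M^{-1}a=0\quad\text{for all }d\in\cD_l .
\]
This system has rank at least $\dim\cD_l-3\sqrt n\,\ell^6-l\ge\sqrt n\,\ell^7/2$.

We describe $G[V]$ by giving $x$, $S$, the bad indices, $G[S]$, the columns $A[S;t_l]$ in order, and the remaining entries. For each bad $l$ we supply the $l$ coordinates of $u$ in the basis $u^1,\ldots,u^l$ and use the system above. If there are at least $\sqrt n/\ell$ bad indices, the gain is at least $n\ell^6/3$. By~\eqref{gain} and a union bound over $V$, we may assume that this never happens. Then $\sum\dim W_l\le4n/\ell$, so $0\le\dim\cD\le|V|-\binom{j_0}2+4n/\ell$. This forces $j_0=j$ and proves the result.
\end{proof}

\subsection{The nontrivial critical ideals}
Counting parameters produces zeros only in a compactification, and they may all lie at infinity, as happens for the path. Proposition~\ref{tangent} allows us to move them back.

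\begin{Theorem}\label{lower}
Let $\varepsilon>0$. Almost all graphs satisfy $\nu_\K(G)\ge(\sqrt2-\varepsilon)\sqrt n$ for every $\K$.
\end{Theorem}
\begin{proof}
Assume that $\varepsilon<1/2$ and put $k=\lfloor(\sqrt2-\varepsilon)\sqrt n\rfloor$, so that $n-\binom{k+1}2\ge\varepsilon n$. Since $\varepsilon$ is arbitrary, it suffices to reach nullity $k-o(\sqrt n)$.

The pairs $(B,x)$ such that $B$ is symmetric and $\diag(x)-B$ has nullity at least $k$ form an irreducible variety of codimension $\binom{k+1}2$. Its projection to $B$ is dominant. Indeed, the differential is onto at a point whose kernel has a basis matrix $U$ containing all the rows $e_a$ and $e_a+e_b$, $a<b$, because then $d\mapsto U^T\diag(d)U$ is onto. Take the closure of this variety with $x_i=(\alpha_i:\beta_i)\in\mathbb P^1$. The projection becomes surjective, and its fiber over $A$ has a component of dimension at least $\varepsilon n$. On this component $\diag(\alpha)-\diag(\beta)A$ has nullity at least $k$.

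Let $V$ be the set of finite coordinates of a general point of the component, and let $x\in\K^V$ be their values. Then $j=\nu(G[V],x)\ge k$ and $\dim\cD(G[V],x)\ge\varepsilon n$. Let $U=(u^1,\ldots,u^j)$. By Proposition~\ref{tangent}, the image of $d\mapsto U^T\diag(d)U$ has codimension $e\le6n/\ell$ among the symmetric matrices.

\begin{Claim}
There is a $j\times j'$ matrix $P$ of rank $j'\ge j-2\sqrt e-1$ such that $d\mapsto(UP)^T\diag(d)UP$ maps onto the symmetric matrices.
\end{Claim}
\begin{proof}
The quadratic forms on $\K^j$ that vanish at all the rows of $U$ form a space of dimension $e$. Each is determined by its polar form: a quadratic form with zero polar form is the square of a linear form, and the rows of $U$ span $\K^j$. Let $\cB$ be the space of the symmetric matrices of these polar forms. It suffices to find a space $\Xi$ of rows, of dimension at most $2\sqrt e+1$, such that $\Xi b\ne0$ for all nonzero $b\in\cB$. We then let the columns of $P$ be a basis of $\Xi^\perp$.

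While some $\xi$ has $\dim\xi\cB>\sqrt e$, add it to $\Xi$ and replace $\cB$ by $\{b\in\cB\mid\xi b=0\}$. This takes at most $\sqrt e$ steps. Next choose $\xi$ so that $W=\xi\cB$ has maximum dimension. If $\xi b=0$, then $\xi'b\in W$ for all $\xi'$, since otherwise a general combination of $\xi$ and $\xi'$ would give a larger space. By symmetry, $W^\perp b=0$. So we finish by adding $\xi$ and a complement of $W^\perp$ to $\Xi$.
\end{proof}

Let $V'=[n]\setminus V$. Consider the diagonal equal to $z$ on $V$ and to $(1/y_i)$ on $V'$. The Schur complement of the block $[V';V']$ is
\[
L(G[V],z)-A[V;V']\big(\mathrm{Id}-\diag(y)A[V';V']\big)^{-1}\diag(y)A[V';V],
\]
which is regular at $(z,y)=(x,0)$. Let $\Phi(z,y)$ be its further Schur complement with respect to the pivot set of $x$. By the claim, the map $(z,y)\mapsto(P^T\Phi P,y)$ is smooth, and hence open, near $(x,0)$. So there is a point where these complements are defined, $P^T\Phi P=0$, and all the $y_i$ are nonzero. There $\Phi$ has rank at most $2(j-j')$. The corresponding diagonal is finite and gives nullity at least $j-4\sqrt e-2\ge k-o(\sqrt n)$.
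\end{proof}

\begin{Corollary}
Let $\varepsilon>0$. For almost all graphs, the ideal $I_{n-k+1}(G,X)$ has height $k^2/2+O(n/\log n)$ over every field and for all $1\le k\le(\sqrt2-\varepsilon)\sqrt n$.
\end{Corollary}
\begin{proof}
By Theorem~\ref{lower}, its zero set is a nonempty linear section of an irreducible variety of codimension $\binom{k+1}2$. This bounds the height from above, and Proposition~\ref{tangent} bounds it from below.
\end{proof}

\section{The arithmetic of the kernels}\label{arith}
From now on $\K=\overline{\F}_p$. Here we estimate the probability that a new row is orthogonal to a kernel, and then exclude the diagonals that lie mostly in a small finite field. For $U\in\K^{n\times s}$, let
\[
\rho(U)=\max_y\Pr(aU=y),\quad\text{with $a$ uniform in $\{0,1\}^n$},
\]
and let $D_0(U)$ be the dimension over $\F_p$ of the $\F_p$-span of the rows of $U$.

For $y\in\F_p$ let $\|y\|$ be the distance from $y/p$ to $\Z$, and for $z\in\F_p^n$ put $|z|^2=\sum\|z_j\|^2$. For a subspace $C\subseteq\F_p^n$, let $\Theta_C(\beta)=\sum_{z\in C}e^{-\beta|z|^2}$. The next lemma plays, in characteristic $p$, the role of the relative anticoncentration inequality of Hunter, Kwan, Sauermann and Sawhney~\cite{HKSS}.

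\begin{Lemma}\label{growth}
There is an absolute constant $c_0>0$ such that $\Theta_C(1/100)\ge\Theta_C(1/10)^{1+c_0/\log p}$.
\end{Lemma}
\begin{proof}
Put $r=1+c_0/\log p\le4/3$. We prove an inequality of Pr\'ekopa--Leindler type: if $a,b,g$ are nonnegative functions on $\F_p^n$ with
\[
g(y+z)\ge(a(y)b(z))^{r/2}e^{(|y|^2+|z|^2)/50}\quad\text{for all }y,z,
\]
then $\sum g\ge(\sum a\sum b)^{r/2}$. The lemma is the case $a=b=1_Ce^{-|z|^2/10}$, $g=1_Ce^{-|z|^2/100}$. Summing over one coordinate at a time reduces the inequality to $n=1$.

Normalize so that $\max a=\max b=1$, and assume that $\alpha=\sum a\ge\beta=\sum b$. Taking $z$ with $b(z)=1$, we get
\begin{equation}\label{onedim}
\sum g\ge\sum_ya(y)^{2/3}e^{\|y\|^2/50}\ge\alpha,
\end{equation}
and similarly for $b$. If $\alpha\le1.1$, this gives $\sum g\ge1+(\alpha-1)^{2/3}\ge\alpha^2$, which suffices.

Let $\alpha>1.1$, and suppose that $\sum g<(\alpha\beta)^{r/2}$. Since $\alpha,\beta\le p$, we have $\sum g<e^{c_0}\sqrt{\alpha\beta}$. Hence $\beta\ge e^{-2c_0}\alpha$ and $\sum g\le e^{2c_0}\beta$. Let $Y=\{y\mid a(y)\ge0.99,\ \|y\|\le0.1\}$, and define $Z$ from $b$ in the same way. Outside $Y$, the summand in~\eqref{onedim} exceeds $a(y)$ by an absolute factor greater than one. So for small $c_0$ we get $|Y|,|Z|\ge0.98\alpha>1$. Sums of elements of $Y$ and $Z$ do not wrap around modulo $p$, so
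\[
|Y+Z|\ge|Y|+|Z|-1\ge\tfrac34(|Y|+|Z|)\ge1.4\alpha .
\]
As $g\ge0.98$ on $Y+Z$, this contradicts $\sum g\le e^{2c_0}\alpha$.
\end{proof}

\begin{Proposition}\label{anti}
Almost all graphs have the following property for all $p$. Let $U\in\K^{n\times s}$ have rank $s\ge n^{0.47}$, and suppose that $(AU)_i\in\K U_i$ for all $i$ outside a set $I$ with $|I|\le2R$.
\begin{enumerate}
\item[(i)] If $\log p\ge n^{0.04}$, then $\rho(U)\le\exp(-n^{0.505})$.
\item[(ii)] If $s\le2R$ and $U$ has entries in $\F_q$, with $\log q\le n^{0.05}$, then $\rho(U)\le p^{-D_0(U)+n^{0.46}}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Following the strategy of Kahn, Koml\'os and Szemer\'edi~\cite{KKS}, we count the exceptions by means of a lazier random vector. The two cases are treated in parallel. In (i) we may delete columns and assume that $s=\lceil n^{0.47}\rceil$.

Remove from $[n]\setminus I$, as long as possible, sets of $\lceil s/2\rceil$ indices whose rows in $U$ are independent. A subspace of dimension $\lceil n^{0.47}/2\rceil$ of the column space vanishes on what remains. By Corollary~\ref{support}, the removed sets cover all but $7R$ elements of $[n]$. Call a triple $(p,U,I)$ \emph{bad} if it has this covering property, satisfies the numerical and field hypotheses of (i) or (ii), and violates the conclusion. This notion does not involve the graph. Define
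\[
\Lambda=\{a\in\Z^n\mid aU=0\},\qquad\Lambda_i=\{a\in\Z^n\mid aU\in\K U_i\}\quad(i\notin I),
\]
and $\Lambda_i=\Z^n$ for $i\in I$. Let $\cE$ be the event that $A_i\in\Lambda_i$ for all $i$. We choose one bad triple for each event that arises, and prove that $\sum\Pr(\cE)\to0$.

Put $h=-\log\rho(U)$. Then $h\le\bar h$, where $\bar h=n^{0.505}$ in (i) and $\bar h=n^{0.6}\ge s\log q$ in (ii). Call an integer vector \emph{short} if its entries lie in $[-n,n]$. Let $\Lambda'$ be generated by $p\Z^n$ and the short vectors of $\Lambda$, and let $p^D$ be its index in $\Z^n$. Then $D\ge D_0(U)\ge s$. Thus
\begin{equation}\label{kappa}
\kappa=D-h/\log p\ \text{ satisfies }\ \kappa\ge n^{0.46},\ \text{ and in (i) also }\ \kappa\ge D/2 .
\end{equation}
Let $g_\mu$ be the probability measure on $\Z^n$ proportional to $\mu^{\sum a_j^2}$, and put $\mu_0=n^{-1/4}$, $\mu_1=1/100$.

\begin{Claim}\label{oneevent}
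$\log\Pr(\cE)\le n\log g_{\mu_0}(\Lambda)-c_0n\kappa/2+O(n^{1.35})$.
\end{Claim}
\begin{proof}
For a lattice $p\Z^n\subseteq\Gamma\subseteq\Z^n$ with annihilator $C\subseteq\F_p^n$, put $\psi_\beta(\Gamma)=\Theta_C(\beta)/|C|$. For $\mu\le\mu_1$, the Fourier transform of one coordinate of $g_\mu$ lies between $e^{-50\mu\|y\|^2}$ and $e^{-10\mu\|y\|^2}$. That of a uniform bit has modulus at most $1-4\|y\|^2$. Therefore
\begin{equation}\label{fourier}
\psi_{50\mu}(\Gamma)\le g_\mu(\Gamma)\le\psi_{10\mu}(\Gamma),\qquad e^{-h}\le\psi_4(\Lambda)\le g_\mu(\Lambda).
\end{equation}
Let $C_i$ be the annihilator of $\Lambda_i$. Exposing the rows of $A$ in any order gives
\[
\Pr(\cE)\le\prod_i\Big(\frac1{|C_i|}\sum_{z\in C_i}\ \prod_{j\text{ after }i}(1-4\|z_j\|^2)\Big).
\]
Order the vertices by decreasing independent uniform labels in $[0,1]$. Given that $i$ has label $\theta$, the $i$-th factor has mean at most $e\,\psi_{4\theta}(\Lambda_i)$. By Jensen's inequality and~\eqref{fourier},
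\begin{equation}\label{rows}
\log\Pr(\cE)\le n+\sum_i\int_0^1\log\psi_{4\theta}(\Lambda_i)\,d\theta
\le n+\frac12\sum_i\log g_{\mu_1}(\Lambda_i)+\Big(\frac12-13\mu_0\Big)\sum_i\log g_{\mu_0}(\Lambda_i).
\end{equation}

Regev and Stephens-Davidowitz~\cite{RS} proved that sublattices are positively correlated under the Gaussian measure on a lattice; that is,
\[
g_\mu(\Gamma)g_\mu(\Gamma')\le g_\mu(\Gamma+\Gamma')g_\mu(\Gamma\cap\Gamma').
\]
If the rows $U_i$, $i\in B\subseteq[n]\setminus I$, are independent, then each of these $\Lambda_i$ meets the sum of the others in $\Lambda$. Hence $\prod_{i\in B}g_\mu(\Lambda_i)\le g_\mu(\Lambda)^{|B|-1}\le e^hg_\mu(\Lambda)^{|B|}$. By the covering property,
\begin{equation}\label{correl}
\sum_i\log g_\mu(\Lambda_i)\le n\log g_\mu(\Lambda)+h(2n/s+7R).
\end{equation}

The vectors that are not short have measure less than $e^{-n^2}$. So $e^{-h}\le g_{\mu_1}(\Lambda)\le2g_{\mu_1}(\Lambda')\le2\psi_{1/10}(\Lambda')$. Lemma~\ref{growth} now gives
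\[
g_{\mu_0}(\Lambda)\ge\psi_{1/100}(\Lambda')\ge\psi_{1/10}(\Lambda')\,(p^\kappa/2)^{c_0/\log p}\ge\tfrac12e^{c_0(\kappa-1)}g_{\mu_1}(\Lambda).
\]
Substitute this and~\eqref{correl} into~\eqref{rows}. The error is $O(n+hR+\mu_0nh)=O(n^{1.35})$.
\end{proof}

\begin{Claim}\label{weights}
For each $D$, the chosen triples with this value of $D$ satisfy
\[
\log\sum g_{\mu_0}(\Lambda)^n\le
\begin{cases}
O(n^{1.45}\ell+Dn^{0.975}\ell)&\text{in case (i)},\\
O(n^{1.45}\ell)&\text{in case (ii)}.
\end{cases}
\]
\end{Claim}
\begin{proof}
Let $J$ be a maximal set such that the rows $U_j$, $j\in J$, have distinct subset sums. Then $\rho(U)\le2^{-|J|}$, so $|J|\le2\bar h$. By maximality, every row $U_j$ equals $c^jU$ for some $c^j\in\{0,\pm1\}^J$. Thus $D\le2\bar h$. Moreover, $\Lambda'/p\Z^n$ is spanned by the vectors $e_j-c^j$ and by vectors supported on $J$ with entries in $[-n^2,n^2]$. Each such generator belongs to a fixed list of $\exp(O(\bar h\ell))$ integer vectors.

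Draw $n-\lceil3\bar h/\mu_0\rceil$ independent vectors from $g_{\mu_0}$. Call the sample \emph{adapted} to a triple if its members are short vectors of $\Lambda$ that are independent modulo $p$. By Odlyzko's bound, each vector lies in the span modulo $p$ of the previous ones with probability at most $(1-\mu_0)^{3\bar h/\mu_0}\le e^{-3\bar h}$. So the sample is adapted with probability at least $(g_{\mu_0}(\Lambda)/2)^n$. It remains to bound the number of chosen triples to which a given sample is adapted.

Specify $I$ and $J$, complete the sample to a basis of $\Lambda'/p\Z^n$ with vectors from the list, and specify a maximal minor of this basis that is nonzero modulo $p$. There are $\exp(O(n+\bar h^2\ell/\mu_0))=\exp(O(n^{1.45}\ell))$ choices. By Cramer's rule, a nonzero multiple of $U$ is then a known integer linear function of $D$ of its rows, that is, of $Ds$ elements of $\K$.

In (ii) there are $\exp(O(Dsn^{0.05}))=\exp(O(n^{1.2}))$ choices for $q$ and these elements. In (i) we ask whether $U_j=cU$, for all $j$ and $c\in\{0,\pm1\}^J$, and whether $cU\in\K U_i$, for all $i$ and all short $c$ supported on $J$. The answers determine $\cE$. By Lemma~\ref{patterns} with $Q=\exp(O(\bar h\ell))$, there are $\exp(O(Ds\bar h\ell))=\exp(O(Dn^{0.975}\ell))$ possibilities, for all primes together.
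\end{proof}

By~\eqref{kappa}, the error in Claim~\ref{oneevent} and the bounds in Claim~\ref{weights} are $o(n\kappa)$. Summing over $D\le n$ finishes the proof.
\end{proof}

\subsection{Diagonals in small finite fields}
For $x\in\K^n$, let $\tau(x)$ be the least $\tau\ge1$ such that fewer than $R$ coordinates of $x$ lie outside $\F_{p^\tau}$. Let $\sigma$ be the Frobenius map and $t=\min(\tau(x),\tau_0)$. The points $x,\sigma x,\ldots,\sigma^{t-1}x$ differ pairwise in at least $R$ coordinates, and $\sigma N(G,x)=N(G,\sigma x)$. So Corollary~\ref{independent} gives, for almost all graphs and $l\le\min(\nu(G,x),2\sqrt n)$,
\begin{equation}\label{conjugates}
\dim(N_l+\sigma N_l+\cdots+\sigma^{t-1}N_l)\ge tl-n^{0.499}.
\end{equation}

\begin{Proposition}\label{finite}
Let $0<\varepsilon<1/2$ and $k=\lceil(\sqrt2+\varepsilon)\sqrt n\rceil$. For almost all graphs, there are no $p$ and $x$ with $\log p<n^{0.04}$, $\tau(x)<\tau_0$ and $\nu(G,x)=k$.
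\end{Proposition}
\begin{proof}
We count the counterexamples that satisfy~\eqref{conjugates} and Proposition~\ref{anti}. Fix $\tau=\tau(x)$ and $q=p^\tau$, and let $I=\{i\mid x_i\notin\F_q\}$. We specify $I$, a pivot set $S$, and the coordinates of $x$ outside $I$. There are $q^{n+o(n)}$ choices. The parameters are the $x_i$ with $i\in I$, together with a fixed generator of $\F_q$. The decoder reads $G[S]$ and then the rows $a=A[t_{l+1};V_l]$ for $l=0,\ldots,k-1$. Those with $l<n^{0.47}$ are read literally.

For larger $l$, the decoder computes a basis matrix $U$ of the space of the vectors $u\in\F_q^n$ that are supported on $V_l$ and for which $L(G,x)u$ vanishes on $S\setminus I$. This space has dimension $l+|I\cap S|$, and its $\K$-span contains $N_l$. Proposition~\ref{anti}(ii) applies, with exceptional set $I\cup\{t_1,\ldots,t_k\}$.

Choose a set $J$ of $D_0=D_0(U)$ rows that form a basis of the $\F_p$-span of the rows of $U$, and write $aU=cU$ with $c\in\F_p^J$. By~\eqref{orth}, $c$ is orthogonal to $N_l$, and hence to $\sum_{i<\tau}\sigma^iN_l$. This last space satisfies all the $\F_p$-linear relations among the rows of $U$, so its restriction to $J$ is injective. By~\eqref{conjugates}, we have a system of rank at least $\tau l-n^{0.499}$ for $c$. We give the free coordinates of $c$, and the decoder finds each of the others with at most $p$ questions. We also give the position of $a$ among the $0/1$ solutions of $aU=cU$. Together, these data can be coded by one positive integer not exceeding
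\[
p^{D_0-\tau l+n^{0.499}}\cdot2^{|V_l|}p^{-D_0+n^{0.46}}\le2^{|V_l|}q^{-l+2n^{0.499}}.
\]
Lemma~\ref{patterns} applies with $Q=(qn)^{O(1)}$ and at most $R+1$ parameters, so there are $q^{o(n)}$ sequences of answers. The counterexamples therefore have probability at most
\[
\sum_qq^{\,n-k^2/2+o(n)}\le\sum_{q\ge2}q^{-\varepsilon n}=o(1).\qedhere
\]
\end{proof}

\section{The trivial critical ideals}\label{trivial}
Beyond nullity $\sqrt{2n}$, Proposition~\ref{tangent} leaves a zero set of dimension at most $\sqrt n\,\ell^7$, whose degree we can only bound by $n^n$. We have only $o(\sqrt n)$ vertices to spare. In this section we show that each of them removes many dimensions or a large factor of the degree. Fix $p$ and put
\[
c=\lceil\ell^9\rceil,\quad\Delta=\lceil e^{\sqrt n}\rceil,\quad\delta=\lceil e^{\ell\sqrt n}\rceil,\quad t=\delta^{4c},\quad v=\Big\lceil\frac{\ell^{11}\sqrt n}{\min(\log p,\sqrt n)}\Big\rceil .
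\]
Let $m$ be the power of two in $[5c,10c)$. All the estimates are uniform in $p$.

\subsection{Random sums on varieties}
Call a finitely supported random vector \emph{wild} if it lies in each affine subspace of dimension at most $v$ with probability less than $\exp(-n^{0.502})$. The next lemma uses translates and stabilizers, as in Philippon's zero estimates~\cite{Ph}. See~\cite{FKS} for inequalities of this type for real sets of fixed complexity.

\begin{Lemma}\label{zero}
Let $y_1,\ldots,y_m\in\K^r$ be independent wild random vectors. If $B\subseteq\K^r$ and $H_B(\delta)\le2t$, then $\Pr(y_1+\cdots+y_m\in B)\le1/t$.
\end{Lemma}
\begin{proof}
A general linear map to $\K^{v+1}$ preserves wildness and does not increase $H_B(\delta)$, so we may assume that $r=v+1\le n$. Let $\cB$ be the family of the sets $B\subseteq\K^r$ that are defined by equations of degree at most $\delta$ and satisfy $H_B(\delta)\le2t$. It is closed under translations and intersections. Enlarging $B$, we may assume that $B\in\cB$.

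By~\eqref{hilbert}, the members of $\cB$ have dimension less than $5c$. By Lemma~\ref{separate}, applied to a general linear section, their components of any one dimension have total degree at most $H_B(r\delta)\le2tr^r$. Hence every $B\in\cB$ satisfies $\delta^{5c}\deg B\le t_1$, where $t_1=\exp(\ell^{13}\sqrt n)$.

\begin{Claim}
Let $y,y'$ be independent, $B\in\cB$, and $\Pr(y+y'\in B)\ge\eta$, where $0<\eta\le1/t_1$. Then there are $B',B''\in\cB$ with $B'+B''\subseteq B$, $\Pr(y\in B')\ge\eta^{20c}$ and $\Pr(y'\in B'')\ge\eta^{20c}$.
\end{Claim}
\begin{proof}
Call an irreducible set $W$ \emph{terminal} if $\Pr(y+W\subseteq B)\ge\eta/4$. We build a random set $W$. Draw $y$ and let $W$ be a uniformly chosen component of $B-y$. While $W$ is not terminal, draw a new copy of $y$. If $W\subseteq B-y$, give up. Otherwise take an equation of $B-y$ of degree at most $\delta$ that does not vanish on $W$, and replace $W$ by a uniformly chosen component of its zero set in $W$, giving up if there is none. At most $5c$ components are chosen, each from at most $t_1$ options.

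With probability at least $\eta/2$, the value $w$ of $y'$ satisfies $\Pr(y+w\in B)\ge\eta/2$. For such a $w$ the set $\{w\}$ is terminal, and each step succeeds and keeps $w$ in $W$ with probability at least $\eta/(4t_1)\ge\eta^3$. By averaging, some terminal $W$ has $\Pr(y'\in W)\ge\eta^{15c}\eta/2$. Take $B'=\bigcap_{w\in W}(B-w)$ and $B''=\bigcap_{b\in B'}(B-b)\supseteq W$.
\end{proof}

Suppose that the lemma fails. Starting with $\eta=1/t_1$, apply the claim along a binary tree with leaves $y_1,\ldots,y_m$, and then pass to components. Since $(20c)^{\log_2m}=n^{o(1)}$, we get irreducible sets $W_i$ with
\[
W_1+\cdots+W_m\subseteq B,\qquad\Pr(y_i\in W_i)\ge\exp(-n^{1/2+o(1)}).
\]
By wildness, no $W_i$ lies in an affine hyperplane. The closures $Z_i$ of $W_1+\cdots+W_i$, with $Z_0=\{0\}$, are irreducible and have dimension less than $m$. So $\dim Z_i=\dim Z_{i+1}$ for some $i$, and then $Z_i+w=Z_{i+1}$ for all $w\in W_{i+1}$.

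It follows that $Z_i$ is invariant under $r$ linearly independent translations. Thus, in suitable affine coordinates, $B$ contains the grid $\{0,\ldots,b-1\}^r$ with $b=\min(p,\lfloor\delta/n\rfloor)$. This gives $H_B(\delta)\ge b^r\ge\exp(\ell^{11}\sqrt n)>2t$, a contradiction.
\end{proof}

\subsection{Adding random vertices}
Let $N\le n$, and let $F(z)$ be an $r\times N$ matrix of polynomials of degree at most $\Delta$ in $z\in\K^N$. Let $a$ be a uniform column in $\{0,1\}^N$. For $J\subseteq[N]$, let $a_J$ agree with $a$ on $J$ and vanish elsewhere. We use three notions.
\begin{itemize}
\item A point $z$ is \emph{spread} if $F(z)a$ lies in each affine subspace of dimension at most $\ell^{19}v$ with probability at most $\exp(-n^{0.505})$.
\item A set $J$ is \emph{wild at $z$} if $F(z)a_J$ is wild.
\item A set $J$ is \emph{tame at $z$} if $F(z)a_J$ lies in some affine subspace of dimension at most $v$ with probability at least $\frac12\exp(-n^{0.502})$.
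\end{itemize}
These are rank conditions on finitely many polynomial matrices. The first two are open in $z$ and the third is closed. Sets that are not wild are tame, and so are the minimal wild sets. Adding the affine subspaces shows that
\begin{equation}\label{partition}
\text{if $z$ is spread, $[N]$ is not a disjoint union of at most $cm+1$ sets tame at $z$.}
\end{equation}
The proof of the next lemma is a form of degree reduction, see~\cite{GK,Wa}.

\begin{Lemma}\label{reduction}
For each $a\in\{0,1\}^N$, let $Z_a$ be a finite set of spread points $z$ with $F(z)a=0$. Suppose that for each $z\in Z_a$ some polynomial of degree at most $n\Delta$ vanishes on $Z_a\setminus\{z\}$ and not at $z$. If $X\subseteq\K^N$ is closed and irreducible of dimension $e\le c$, then $\E|X\cap Z_a|\le\delta^{-c}\deg X$.
\end{Lemma}
\begin{proof}
Put $P=(3\delta^2)^e\deg X$. We prove the following statement by induction on $e$. If $J$ is a disjoint union of at most $(c-e)m$ sets that are tame at every point of $X$, then, for every fixed value of $a_J$,
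\begin{equation}\label{induction}
\E|X\cap Z_a|\le(2e+1)P/t .
\end{equation}
The case $J=\emptyset$ implies the lemma.

We may assume that $X$ contains a spread point. Let $z_0\in X$ be general. It is spread, and every set that is tame at $z_0$ is tame on all of $X$. If $e=0$, the complement of $J$ is wild at $z_0$ by~\eqref{partition}, so $F(z_0)a=0$ has conditional probability at most $1/t$.

Let $e\ge1$. By~\eqref{partition}, we can choose successively disjoint sets $J_1,\ldots,J_m$ outside $J$ that are minimal wild sets at $z_0$. Write $a=a'+a''$ with $a'=a_{J_1\cup\cdots\cup J_m}$. Let $b_1,\ldots,b_t$ be copies of $a''$, independent of each other and of $a$. Let $\mathcal F$ be the space of all
\[
f\in\K[X]_{\le\delta^2}\otimes\K[y_1,\ldots,y_r]_{\le\delta}\quad\text{such that $f(z,-F(z)b_i)=0$ on $X$ for all $i$},
\]
where $\K[X]$ is the coordinate ring of $X$. By~\eqref{hilbert}, its codimension is at most $tH_X(\delta^2+\delta\Delta)\le2tH_X(\delta^2)$. If $\mathcal F$ has rank $r'$ over the function field of $X$, then extracting the coefficients of $r'$ suitable monomials in $y$ is injective on $\mathcal F$, so $\dim\mathcal F\le r'H_X(\delta^2)$. Therefore the polynomials $f(z_0,y)$ form a subspace of codimension at most $2t$ in $\K[y]_{\le\delta}$, and their zero set $B$ has $H_B(\delta)\le2t$.

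By Lemma~\ref{zero}, with probability at least $1-1/t$ over $a'$ there is $f\in\mathcal F$ such that $g(z)=f(z,F(z)a')$ is nonzero on $X$. The polynomial $g$ has degree at most $2\delta^2$, does not depend on $a''$, and vanishes on all the sets $Y_i=X\cap Z_{a'+b_i}$.

Let $B_i$ be the common zero set of the polynomials of degree at most $2\delta^2$ that vanish on $Y_1\cup\cdots\cup Y_i$. Given $z\in Y_i\setminus B_{i-1}$, multiply an equation of $B_{i-1}$ that is nonzero at $z$ by a polynomial that separates $z$ from the rest of $Y_i$. These products have a triangular evaluation matrix. Hence
\[
\sum_{i=1}^t|Y_i\setminus B_{i-1}|\le H_X(2\delta^2+n\Delta)\le P .
\]
Since $B_{i-1}\subseteq B_t$ and $b_i$ is a copy of $a''$, each summand has mean at least $\E|(X\cap Z_a)\setminus B_t|$. So this mean is at most $P/t$.

It remains to count the points in $B_t$. When $g$ exists, they lie in $X\cap\{g=0\}$, whose components have dimension $e-1$ and total degree at most $2\delta^2\deg X$. Condition on $a'$ and the $b_i$, and apply the induction hypothesis to these components and to $J\cup J_1\cup\cdots\cup J_m$. The contribution is at most $(2e-1)P/t$. When $g$ does not exist we use $|X\cap Z_a|\le H_X(n\Delta)\le P$, which contributes at most $P/t$. This proves~\eqref{induction}.
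\end{proof}

\begin{Proposition}\label{kill}
Let $Z\subseteq\K^N$ be defined by equations of degree at most $n$. Let $s=\lceil\sqrt n/\ell\rceil$, and let $a_1,\ldots,a_s$ be independent and uniform in $\{0,1\}^N$. The probability that some spread point $z\in Z$ satisfies
\[
\dim_zZ\le\sqrt n\,\ell^7\quad\text{and}\quad F(z)a_1=\cdots=F(z)a_s=0
\]
is at most $\exp(-n\ell^8)$.
\end{Proposition}
\begin{proof}
Let $Z^l$ be the subset of $Z$ where $F(z)a_i=0$ for $i\le l$. Call a component of $Z^l$ \emph{relevant} if it contains a spread point $z$ with $\dim_zZ\le\sqrt n\,\ell^7$. Give an irreducible set $X$ the weight $w(X)=\delta^{2\dim X}\deg X$, and let $\Phi_l$ be the total weight of the relevant components of $Z^l$. By~\eqref{bezout}, $\Phi_0\le n^n\delta^{2\sqrt n\ell^7}$.

Condition on $a_1,\ldots,a_l$ and write $a=a_{l+1}$. Each relevant component $Y$ of $Z^{l+1}$ is a component of $X\cap\{F(z)a=0\}$ for some relevant component $X$ of $Z^l$. Fix $X$. By~\eqref{bezout}, the $Y$ of codimension greater than $c$ in $X$ have total weight at most $(\Delta/\delta^2)^cw(X)\le\delta^{-c}w(X)$.

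For $e\le\min(c,\dim X)$, choose a general affine subspace $\Pi$ of codimension $\dim X-e$, the same for all values of $a$. Let $Z_a$ be its intersection with the union of the relevant $Y$ of codimension $e$ in $X$. Then $|Z_a|=\sum\deg Y$, and the points of $Z_a$ are spread and isolated in $Z^{l+1}\cap\Pi$. By Lemma~\ref{separate}, we can apply Lemma~\ref{reduction} to each component of $X\cap\Pi$. Thus these $Y$ have expected total weight at most $\delta^{-c-2e}w(X)$.

Summing over $e$ and $X$, we get $\E\Phi_{l+1}\le3\delta^{-c}\E\Phi_l$. Hence
\[
\Pr(\Phi_s\ge1)\le n^n\delta^{2\sqrt n\ell^7}(3\delta^{-c})^s\le\exp(-n\ell^8).\qedhere
\]
\end{proof}

\subsection{The invariant $\gamma$}
To treat all the primes together we use the arithmetic Nullstellensatz of Krick, Pardo and Sombra~\cite[Theorem 1]{KPS}. If $r$ integer polynomials in $N$ variables, of degree at most $d$ and with coefficients of modulus at most $e^h$, have no common complex zero, then their ideal over $\Z$ contains an integer $b\ne0$ with
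\[
\log|b|\le4N(N+1)d^N\big(h+\log r+(N+7)d\log(N+1)\big).
\]
Applied to a critical ideal of a graph $G'$ with at most $n$ vertices, this shows that
\begin{equation}\label{primes}
\text{if $\nu_{\mathbb C}(G')<j$, then $\nu_{\overline\F_p}(G')\ge j$ for at most $n^{O(n)}$ primes $p$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\varepsilon<1/2$. Put $k=\lceil(\sqrt2+\varepsilon)\sqrt n\rceil$, $s=\lceil\sqrt n/\ell\rceil$ and $j=k-s$. By~\eqref{gammanu} and Theorem~\ref{lower}, we only need to prove that almost all graphs have $\nu_\K(G)<k$ in every characteristic. We assume that $G$ has all the properties of Sections~\ref{kernels} and~\ref{arith}.

Suppose that $\nu(G,x)\ge k$ for some $x\in\overline\F_p^{\,n}$. Changing one coordinate changes the nullity by at most one, and a general point has nullity zero. So we may assume that $\nu(G,x)=k$. Choose a pivot set $S$, put $V=V_j$, and let $x'$ be the restriction of $x$ to $V$. Then $N(G[V],x')=N_j$. Let $Z=\{z\in\K^V\mid\nu(G[V],z)\ge j\}$. Since $j^2/2>n+5n/\ell$, Proposition~\ref{tangent} gives $\dim_{x'}Z\le\sqrt n\,\ell^7$.

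Let $F_0(z)$ be the matrix whose rows are the vectors $(\det M)u^l$, $1\le l\le j$, restricted to $V$ and regarded as functions of the diagonal $z$. Its entries are polynomials of degree at most $n$ that depend only on $S$ and $G[V]$. We define $F$ in two ways.

If $\log p\ge n^{0.04}$, let $F=F_0$. Confining $F(x')a$ to an affine subspace of dimension at most $\ell^{19}v$ prescribes the pairing of $a$ with a subspace of $N_j$ of dimension at least $j-\ell^{19}v\ge n^{0.47}$. So $x'$ is spread, by Proposition~\ref{anti}(i).

If $\log p<n^{0.04}$, then $\tau(x)\ge\tau_0$ by Proposition~\ref{finite}. Let $F$ be obtained by stacking the entrywise $p^i$-th powers of $F_0$ for $0\le i<\tau_0$. Its degree is at most $np^{\tau_0}\le\Delta$. By~\eqref{conjugates}, $F(x')$ has rank at least $n^{0.51}$. So $x'$ is spread, by Odlyzko's bound.

In both cases,~\eqref{orth} shows that $F(x')$ annihilates the $s$ columns $A[V;i]$ with $i\notin V$. For fixed $S$, $V$ and $p$, these columns are independent, uniform, and independent of $G[V]$, which determines $Z$ and $F$. So the event of Proposition~\ref{kill} occurs, and its probability given $G[V]$ is at most $\exp(-n\ell^8)$.

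By the Lefschetz principle, there is a prime $p_0=p_0(n)$ such that $\nu_{\mathbb C}=\nu_{\overline\F_{p_0}}$ for all graphs on $[n]$. For each $V$, let $\mathcal Q_V$ consist of $p_0$ and, if $\nu_{\mathbb C}(G[V])<j$, of the primes in~\eqref{primes} for $G[V]$. This set is determined by $G[V]$ and has $n^{O(n)}$ elements. Take a union bound over $S$, $V$ and $p\in\mathcal Q_V$. Since adding a vertex lowers the nullity by at most one, we conclude that for almost all graphs and all $p$,
\begin{equation}\label{last}
\nu_{\overline\F_p}(G)\ge k\quad\Longrightarrow\quad p\ne p_0\ \text{ and }\ \nu_{\mathbb C}(G)\ge k-2s .
\end{equation}
Taking $p=p_0$ shows that $\nu_{\mathbb C}(G)<k$ for almost all graphs. The same statement for $\varepsilon/2$ gives $\nu_{\mathbb C}(G)<k-2s$. Now~\eqref{last} excludes every prime.
\end{proof}

We close with the consequence for critical groups.

\begin{Corollary}
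Let $\varepsilon>0$. Almost all graphs $G$ with $n$ vertices have the following property. If $H$ is a connected multigraph with a vertex $v_0$ such that $H\setminus v_0=G$, then the critical group of $H$ has at most $(\sqrt2+\varepsilon)\sqrt n$ nontrivial invariant factors. For some such $H$ it has at least $(\sqrt2-\varepsilon)\sqrt n$.
\end{Corollary}
\begin{proof}
The critical group is the cokernel of $L(G,d)$, where $d$ lists the degrees in $H$. The number of its nontrivial invariant factors is the largest nullity of $L(G,d)$ modulo a prime, which gives the upper bound. Conversely, Theorem~\ref{lower} gives a point $x$ with coordinates in a number field and nullity at least $(\sqrt2-\varepsilon)\sqrt n$. Reduce it modulo a prime of degree one at which it is integral, and lift the result to integers $d_i>\deg_G(i)$. Then join $v_0$ to each vertex $i$ by $d_i-\deg_G(i)$ edges.
\end{proof}

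Our argument does not decide whether $\gamma_\Z(G)=n-\sqrt{2n}+O(1)$ for almost all graphs.

\end{document}
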